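\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,bm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Excited states for a nucleon: a short proof]{A Short Proof of the Existence of Excited States for a Mean-Field Model for a Nucleon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Treust and Rota Nodari proved that the nonrelativistic limit of the $\sigma$-$\omega$ model for one nucleon has symmetric localized solutions with any prescribed number of nodes. We give a short, self-contained proof. Its main step is that a solution with $k$ nodes has energy at most $C(k+1)/R$ at radius $R$. This inequality replaces both the regularization of the system and the induction over successive oscillations. It also gives an explicit bound on the initial data.
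\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This note deals with the excited states of a nucleon coupled to the $\sigma$ and $\omega$ mesons, in the nonrelativistic limit of nuclear physics. The model, formally derived by Esteban and Rota Nodari \cite{ERN}, is
\[
\left\{
\begin{aligned}
&i\bm\sigma\cdot\nabla\chi+|\chi|^2\varphi-a|\varphi|^2\varphi+b\varphi=0,\\
&-i\bm\sigma\cdot\nabla\varphi+(1-|\varphi|^2)\chi=0.
\end{aligned}
\right.
\]
Here $\varphi,\chi:\mathbb R^3\to\mathbb C^2$, the constants $a$ and $b$ are positive, and $\bm\sigma$ denotes the Pauli matrices. In spherical coordinates, the ansatz $\varphi=g(r)(1,0)$, $\chi=if(r)(\cos\vartheta,e^{i\phi}\sin\vartheta)$, with $f$ and $g$ real, leads for regular solutions to the Cauchy problem
\begin{equation}\label{cauchy}
\left\{
\begin{aligned}
&f'+\frac2r f=g(f^2-ag^2+b),\\
&g'=f(1-g^2),\\
&f(0)=0,\quad g(0)=x.
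\end{aligned}
\right.
\end{equation}
We write $(f_x,g_x)$ for its solution, and call it localized if it tends to $(0,0)$ at infinity. It is shown in \cite{ERN} that a nontrivial localized solution requires $a>2b$ and $|x|<1$, and that one without nodes exists whenever $a>2b$. Le Treust and Rota Nodari then obtained the following result.

\begin{thm}[\cite{LTRN}]\label{thm_main}
Let $a>2b>0$. There is a strictly increasing sequence $\{x_k\}_{k\ge0}\subset(0,1)$ such that, for each $k\ge0$,
\begin{enumerate}
\item $(f_{x_k},g_{x_k})$ is defined on $[0,+\infty)$;
\item each of $f_{x_k}$ and $g_{x_k}$ has exactly $k$ zeros in $(0,+\infty)$;
\item $(f_{x_k},g_{x_k})$ tends to $(0,0)$ exponentially fast as $r\to+\infty$.
\end{enumerate}
\end{thm}

Our purpose is to give a simpler proof. It also yields the estimate
\begin{equation}\label{explicit}
1-x_k^2\ge\lambda e^{-16(k+1)/\lambda},\qquad\lambda:=\frac{a-2b}{4(a-b)}.
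\end{equation}

The proof in \cite{LTRN} is a shooting argument modelled on that of Balabane, Dolbeault and Ounaies \cite{BDO}. Its hardest step is to show that $g_x$ has many zeros when $x$ is close to $1$. For this, the system is made Hamiltonian near four saddle points, the solution is followed inductively from one saddle to the next, and the modification is removed by a limiting argument.

A second route comes from the remark of Lewin and Rota Nodari \cite{LRN} that $u=\arcsin g$ is a radial solution of $\Delta u+\sin u\cos u\,(a\sin^2u-b)=0$. The potential of this equation has a ``hilltop'' at $u=\pi/2$. For such equations, solutions with a prescribed number of zeros were constructed by Iaia, Warchall and Weissler \cite{IWW} and by Cort\'azar, Garc\'{\i}a-Huidobro and Yarur \cite{CGY}. The proof in \cite{CGY} is again an induction over the oscillations. At each step one shows that the next turning point exists, that it is close to a hilltop, and that the solution lingers there. One can also truncate the nonlinearity and invoke the degree-theoretic theorem of Grillakis \cite{G}, as Chen and Wang \cite{CW} recently did for a related equation.

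We do not follow the oscillations at all. The energy $H$ of \eqref{cauchy} satisfies $H'=-\frac2r fg'$, and $f$ is bounded. Hence the energy lost beyond radius $R$ is at most $C/R$ times the variation of $g$. If $g$ has $k$ zeros, its variation before the energy is exhausted is at most $2(k+1)$. Therefore
\[
R\,H(R)\le C(k+1)\qquad\text{for all }R>0.
\]
For fixed $R$, the energy $H(R)$ tends to $(a-2b)/4>0$ as $x\to1$, so the number of zeros tends to infinity. Each $x_k$ is then obtained directly, as the largest $x$ for which $g_x$ has at most $k$ zeros. The argument needs no induction, no auxiliary system and no comparison with a limiting flow. The only results we quote are the contraction principle and Gronwall's lemma.

The ingredients have precedents. The bound of the dissipation by the variation is used on a single monotone arc in \cite[proof of Lemma 3.1]{CGY}, following Gazzola, Serrin and Tang \cite{GST}. Our contribution is to apply it once, to the whole trajectory, and to organize the proof around the resulting inequality. The general scheme (many zeros for extreme data, at most one new zero near a localized solution) is that of McLeod, Troy and Weissler \cite{MTW}; see \cite{B} for a recent version. Our proof of the second property shortens the one in \cite[Section 3.2]{LTRN}, with $rH$ in place of $r^4H$. The preliminary facts in Section \ref{sec_prop} are variants of results in \cite{ERN,LTRN}, and we prove all of them.

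Section \ref{sec_shoot} collects the basic properties of \eqref{cauchy} and states the key lemma of the shooting method. This lemma is proved in Section \ref{sec_key}, and Theorem \ref{thm_main} is deduced from it in Section \ref{sec_thm}.

\section{The Cauchy problem and the shooting method}\label{sec_shoot}
\subsection{Properties of the system}\label{sec_prop}
From now on $a>2b>0$ and $x\in(0,1)$. We write $(f,g)$ for $(f_x,g_x)$ when $x$ is fixed. Set
\[
F(s)=\frac a4s^4-\frac b2s^2,\qquad E=F(1)>0,\qquad \beta=\sqrt{\frac{2b}a}<1,\qquad \mu=\sqrt{a-b}.
\]
Thus $F(s)<0$ exactly when $0<|s|<\beta$, and $\lambda=E/\mu^2$. The energy of the solution is the function of $r$ given by
\[
H_x=\frac12f^2(1-g^2)+F(g).
\]

\begin{lem}\label{lem_exist}
Problem \eqref{cauchy} has a unique solution in $\mathcal C^1([0,+\infty),\mathbb R^2)$. It depends continuously on $x$, uniformly on bounded intervals, and satisfies $|f|<\mu$ and $\inf(1-g^2)>0$. The energy $H_x$ is non-increasing, and
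\begin{align}
&H_x(R)-H_x(S)\le\frac{2\mu}R\int_R^S|g'|\,dr&&\text{for }0<R<S,\label{loss}\\
&H_x(R)\ge E-\frac{\mu^2}2(1-x^2)e^{2\mu R}&&\text{for }R\ge0,\label{slow}\\
&(rH_x)'\le F(g)&&\text{on }(0,+\infty).\label{weighted}
\end{align}
\end{lem}

\begin{proof}
The problem is equivalent to
\begin{equation}\label{integral}
f(r)=\int_0^r\frac{s^2}{r^2}\,g(f^2-ag^2+b)\,ds,\qquad g(r)=x+\int_0^rf(1-g^2)\,ds.
\end{equation}
Since $s^2/r^2\le1$, the contraction principle gives a unique maximal solution, which is global if it is bounded. It is of class $\mathcal C^1$, with $f'(0)=x(b-ax^2)/3$. Direct differentiation gives
\[
(1-g^2)'=-2fg\,(1-g^2),\qquad H_x'=-\frac2r fg'=-\frac2r f^2(1-g^2).
\]
By the first identity $g^2<1$, and then, by the second, $H_x$ is non-increasing. Moreover,
\[
E-H_x=\frac{1-g^2}2\Big(\frac a2(1+g^2)-b-f^2\Big),
\]
and this is positive at $r=0$ because $a>2b$. Hence
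\begin{equation}\label{gap}
0<E-H_x(0)\le E-H_x\le\frac12(1-g^2)(\mu^2-f^2).
\end{equation}
It follows that $|f|<\mu$ and $\inf(1-g^2)>0$. All solutions therefore stay in $[-\mu,\mu]\times[-1,1]$. So they are global, and Gronwall's lemma applied to \eqref{integral} gives the continuous dependence.

Integrating $-H_x'\le 2\mu|g'|/r$ gives \eqref{loss}. Since $|fg|<\mu$, the first identity gives $1-g(R)^2\le(1-x^2)e^{2\mu R}$, and \eqref{slow} follows from \eqref{gap}. Finally, $(rH_x)'=F(g)-\frac32f^2(1-g^2)\le F(g)$.
\end{proof}

Let $N(x)\in\mathbb N\cup\{+\infty\}$ be the number of zeros of $g_x$ in $(0,+\infty)$, where $\mathbb N=\{0,1,2,\dots\}$. Let
\[
T_x=\inf\{r\ge0:\ H_x(r)<0\}\in[0,+\infty].
\]

\begin{lem}\label{lem_zeros}
The zeros of $g$ are simple and lie in $(0,T_x)$. At a zero of $f$ in $[0,T_x)$ we have $|g|\ge\beta$. In $[0,T_x)$ the zeros of $f$ and $g$ alternate, starting with the zero of $f$ at the origin. In particular, $f$ has at most $N(x)$ zeros in $(0,T_x)$.
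\end{lem}

\begin{proof}
By uniqueness, $f$ and $g$ never vanish together. At a zero of $g$ we thus have $g'=f\neq0$, $H_x=f^2/2>0$ and $(fg)'=f^2>0$. At a zero of $f$ in $[0,T_x)$ we have $g\ne0$ and $F(g)=H_x\ge0$, so $|g|\ge\beta$. Then $(fg)'=g^2(b-ag^2)<0$, with an extra factor $1/3$ if $r=0$. Hence all zeros of $fg$ in $[0,T_x)$ are simple. Consecutive ones have slopes of opposite signs, so they belong alternately to $f$ and to $g$.
\end{proof}

The initial data we are looking for are the elements of
\[
I_k=\{x\in(0,1):\ N(x)=k,\ T_x=+\infty\},\qquad k\in\mathbb N.
\]

\begin{lem}\label{lem_decay}
If $x\in I_k$, then $(f,g)$ tends to $(0,0)$ exponentially fast, and $f$ has exactly $k$ zeros in $(0,+\infty)$. Moreover, for large $r$,
\begin{equation}\label{tail}
f(r)g(r)<0\qquad\text{and}\qquad 0\le rH_x(r)\le2\mu|g(r)|.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem_zeros}, $f$ has a constant sign for large $r$. So $g$ is eventually strictly monotone and has a limit $\ell$, with $\ell^2<1$. As $H_x$ is non-increasing and nonnegative, it converges, and so does
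\begin{equation}\label{fsquare}
f^2=\frac{2(H_x-F(g))}{1-g^2}.
\end{equation}
Thus $f$ converges. By \eqref{cauchy}, $g'$ and $f'$ have limits, which must vanish because $g$ and $f$ are bounded. This gives $f\to0$ and $\ell(b-a\ell^2)=0$. Since $F(\ell)=\lim H_x\ge0$ and $F(\pm\sqrt{b/a})<0$, we get $\ell=0$ and $H_x\to0$.

For large $r$, then, $|g|$ decreases strictly to $0$, so that $fg<0$. Letting $S\to+\infty$ in \eqref{loss} completes the proof of \eqref{tail}. The last zero of $fg$ in $[0,+\infty)$ has negative slope, so it is a zero of $f$. By alternation, $f$ has exactly $k$ zeros in $(0,+\infty)$.

Finally, since $H_x\ge0$, we have for large $r$
\[
(g')^2=2(1-g^2)(H_x-F(g))\ge(1-g^2)\Big(b-\frac a2g^2\Big)g^2\ge\frac b4g^2.
\]
Hence $|g|'\le-\frac{\sqrt b}2|g|$, and $g$ decays exponentially. So does $f$, because $f^2=O(|g|)$ by \eqref{tail} and \eqref{fsquare}.
\end{proof}

\subsection{The shooting method}
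It remains to find a point in each $I_k$. The next lemma contains all that we need about the function $N$.

\begin{lem}\label{lem_key}
Let $k\in\mathbb N$ and $x\in(0,1)$.
\begin{enumerate}[(i)]
\item If $N(x)\le k$, then $1-x^2\ge\lambda e^{-16(k+1)/\lambda}$.
\item If $N(x)>k$, then $N(y)>k$ for all $y$ near $x$.
\item If $T_x<+\infty$, then $N(y)=N(x)$ for all $y$ near $x$.
\item If $x\in I_k$, then $N(y)\le k+1$ for all $y$ near $x$.
\end{enumerate}
\end{lem}

\section{Proof of Lemma \ref{lem_key}}\label{sec_key}
\subsection{Proof of point (i)}
Assume that $N(x)\le k$. We claim that
\begin{equation}\label{count}
R\,H_x(R)\le4\mu(k+1)\qquad\text{for all }R>0.
\end{equation}
If $R\ge T_x$, the left-hand side is nonpositive, so let $R<T_x$. Then $H_x(S)\to0$ as $S\uparrow T_x$, by continuity if $T_x$ is finite and by Lemma \ref{lem_decay} otherwise. By Lemma \ref{lem_zeros}, the zeros of $f$ cut $(0,T_x)$ into at most $k+1$ intervals. On each of them $g$ is monotone with values in $(-1,1)$. Therefore \eqref{loss} gives
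\[
R\,H_x(R)\le2\mu\int_R^{T_x}|g'|\,dr\le4\mu(k+1),
\]
as claimed. Now take $R=8\mu(k+1)/E$. By \eqref{slow} and \eqref{count},
\[
E-\frac{\mu^2}2(1-x^2)e^{2\mu R}\le H_x(R)\le\frac E2.
\]
Since $E/\mu^2=\lambda$ and $2\mu R=16(k+1)/\lambda$, this is point (i).\qed

\subsection{Proof of the remaining points}
By Lemma \ref{lem_exist} and the second equation of \eqref{cauchy}, $g_y\to g_x$ in $\mathcal C^1([0,R])$ as $y\to x$, for every $R>0$. The zeros of $g_x$ are simple, so we have the following.
\begin{itemize}
\item[$(*)$] If $g_x(R)\ne0$, then $g_y$ and $g_x$ have the same number of zeros in $[0,R]$ for all $y$ near $x$.
\end{itemize}
Point (ii) follows at once. For point (iii), choose $R$ with $H_x(R)<0$. Then $H_y(R)<0$ for $y$ near $x$. By Lemma \ref{lem_zeros}, neither $g_x$ nor $g_y$ vanishes in $[R,+\infty)$, and $(*)$ applies.

We turn to point (iv). Let $x\in I_k$ and $\kappa=-\frac1\mu\int_0^\beta F(s)\,ds>0$. By Lemma \ref{lem_decay}, we can fix $R$ beyond all the zeros of $g_x$ such that
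\[
f_y(R)g_y(R)<0,\qquad|g_y(R)|<\beta,\qquad R\,H_y(R)<\kappa
\]
for $y=x$. For $y$ near $x$ these inequalities persist, and $g_y$ has exactly $k$ zeros in $[0,R]$ by $(*)$. Fix such a $y$ and write $(f,g)=(f_y,g_y)$. The differential equations and the energy are invariant under $(f,g)\mapsto(-f,-g)$, so we may assume that $f(R)>0$ and $-\beta<g(R)<0$.

Suppose that $g$ has two zeros in $(R,+\infty)$. By Lemma \ref{lem_zeros}, $f$ vanishes between them, so it has a first zero $S$ in $(R,T_y)$, and $|g(S)|\ge\beta$. On $[R,S)$ we have $0<g'<\mu$. Hence $g$ increases from $g(R)>-\beta$ and reaches the value $\beta$ at some $\rho\in(R,S]$. On $[R,\rho]$ we have $F(g)\le0$, so \eqref{weighted} gives $(rH_y)'\le F(g)\le F(g)g'/\mu$. Integrating, we obtain
\[
\rho H_y(\rho)\le R\,H_y(R)+\frac1\mu\int_{g(R)}^\beta F(s)\,ds\le R\,H_y(R)-\kappa<0.
\]
This contradicts $\rho<T_y$. Hence $N(y)\le k+1$.\qed

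\section{Proof of Theorem \ref{thm_main}}\label{sec_thm}
If $0<x<\beta$, then $H_x(0)=F(x)<0$, and $N(x)=0$ by Lemma \ref{lem_zeros}. For each $k\in\mathbb N$ we may therefore define
\[
x_k=\sup\{x\in(0,1):\ N(x)\le k\}\ge\beta.
\]
We apply the four points of Lemma \ref{lem_key} in order. By (i), $x_k$ satisfies \eqref{explicit}, and in particular $x_k<1$. By (ii), $N(x_k)\le k$. Since $N(y)\ge k+1$ for all $y\in(x_k,1)$, point (iii) forces $T_{x_k}=+\infty$, and point (iv) then forces $N(x_k)+1\ge k+1$.

Thus $x_k\in I_k$, and Lemmas \ref{lem_exist} and \ref{lem_decay} give properties (1)--(3). The sequence $\{x_k\}$ is non-decreasing by definition. Its terms are distinct because $N(x_k)=k$, so it is strictly increasing.\qed

\end{document}
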